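\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\EP}{{\rm EP}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\supp}{{\rm supp}}

\begin{document}

\title{Ext-branching for $\GL_n$ and the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 22E50; Secondary 11F70}

\begin{abstract}
We give an elementary proof of Prasad's Euler-Poincar\'e formula for the restriction from $\GL_{n+1}(F)$ to $\GL_n(F)$, with $F$ a non-archimedean local field, including the finiteness of the Ext groups.
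\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field. The restriction of a representation $\pi_1$ of $\GL_{n+1}(F)$ to $\GL_n(F)$ is usually studied through the spaces $\Hom_{\GL_n(F)}[\pi_1,\pi_2]$. For irreducible $\pi_1,\pi_2$ such a space has dimension at most one, cf.\ \cite{AGRS}, and it is nonzero when both are generic, cf.\ \cite{JPSS}. In general its dimension is hard to determine. Prasad found that the alternating sum of the dimensions of the Ext groups obeys a uniform law: for all $\pi_1,\pi_2$ of finite length this sum is defined, and
$$\sum_{i\geq 0}(-1)^i\dim\Ext^i_{\GL_n(F)}[\pi_1,\pi_2]=\dim\Wh(\pi_1)\cdot\dim\Wh(\pi_2),$$
where $\Wh$ is the space of Whittaker functionals. This is Theorem 4.2 of \cite{Pr1}. Chan and Savin later showed that the higher Ext groups vanish for irreducible generic representations, cf.\ \cite{CS}, and Wu and Zhang proved the archimedean formula, cf.\ \cite{WZ}.

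The proof in \cite{Pr1}, also presented in the survey \cite{Pr2}, uses the Bernstein-Zelevinsky filtration to reduce to a statement about two finite length representations of one group $\GL_d(F)$, $d\geq1$. That statement has three parts, with three different sources.
\begin{enumerate}
\item The Ext groups vanish in large degrees. This comes from the contractibility of the Bruhat-Tits building.
\item They are finite dimensional. This comes from the resolutions of Schneider and Stuhler \cite{SS}, or from the homological properties of cuspidal representations, adjointness for parabolic induction, and d\'evissage. Another route is through the noetherian property of Hecke algebras, cf.\ \cite{AS}.
\item Their Euler-Poincar\'e characteristic is zero. This comes from its constancy in families, or from a K\"unneth formula, cf.\ \cite[\S3]{APS}. Both arguments presuppose (1) and (2).
\end{enumerate}

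We obtain all three parts at once from the Fourier transform on $F^d$, and use none of the tools just listed. The Schwartz space $\Sc(F^d)$ has two invariant hyperplanes: the functions vanishing at the origin, and the functions of integral zero. Up to a twist, each is induced from a mirabolic subgroup, where everything is known by induction on $d$. The two one dimensional quotients have different central characters, so at least one of them contributes no Ext groups at all. Two long exact sequences then force the contribution of the other to be finite, with Euler-Poincar\'e characteristic zero.

The descent through mirabolic subgroups is that of Bernstein and Zelevinsky \cite{BZ1}, \cite{BZ2}, as used for Hom spaces in \cite{JPSS} and for Ext groups in \cite{Pr1}. Comparing evaluation at the origin with integration goes back to Tate's local functional equation, in the form given by Weil \cite{We}. Related uses of the Fourier transform occur in \cite{AGRS} and \cite{FSX}. The first of our two exact sequences appears in \cite[\S6]{APS}, where (1)--(3) are taken as known. What we have not found in the literature is the use of the two sequences to \emph{prove} (1)--(3).

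To summarize, Theorem \ref{main} is Prasad's theorem in full, and Lemma \ref{fourier} is the new step. Sections 2 and 3 contain standard material, included with proofs. Beyond generalities on smooth representations, we quote only the two classical facts in Theorem \ref{classical}. Neither concerns Ext groups, and the proof in \cite{Pr1} needs both as well. The results of \cite{Pr1} on orthogonal groups are not considered here.

\section{Preliminaries}

All groups are closed subgroups of some $\GL_m(F)$, and all representations are smooth and complex. Ext groups are taken in the category of all smooth representations, which has enough projectives. We write $V^\vee$ for the smooth dual of $V$, and $\chi V$ for its twist by a character $\chi$. Induction $\Ind$ and compact induction $\ind$ are unnormalized. For a unipotent group $U$ with a character $\psi$, we write $V_U$ and $V_{U,\psi}$ for the coinvariants and the twisted coinvariants. These functors are all exact. For this, and for Frobenius reciprocity and Schur's lemma, see \cite[\S2]{BZ1}.

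Put $\EP_G[V,W]=\sum_i(-1)^i\dim\Ext^i_G[V,W]$, and
$$e_G(V)=\EP_G[V,\C].$$
These numbers are \emph{defined} when the direct sum of all the Ext groups is finite dimensional. Whenever we assert a value for one of them, we assert also that it is defined. Given an exact sequence $0\to V'\to V\to V''\to0$, the long exact sequence shows that if $e_G$ is defined on two of the terms, then it is defined on the third, and
\begin{equation}\label{add}
e_G(V)=e_G(V')+e_G(V'').
\end{equation}

\begin{prop}\label{formal}
Let $V$ be a representation of $G$. The following hold for all $i\geq0$.
\begin{enumerate}
\item For a representation $W$ of $G$, we have $\Ext^i_G[V,W^\vee]\cong\Ext^i_G[V\otimes W,\C]$.
\item If $G=H\ltimes U$ with $U$ unipotent, then $\Ext^i_G[V,\C]\cong\Ext^i_H[V_U,\C]$.
\item For a closed subgroup $H\subset G$ there is a positive character $\delta$ of $H$ such that, for every representation $W$ of $H$,
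$$\Ext^i_G[\ind_H^G(W)\otimes V,\C]\cong\Ext^i_H[\delta W\otimes V,\C].$$
\item If a central element $z$ of $G$ acts on $V$ by a scalar $c\neq1$, then $\Ext^i_G[V,\C]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
An exact functor $L$ with an exact right adjoint $R$ preserves projective resolutions, so $\Ext^i[LX,Y]\cong\Ext^i[X,RY]$.

For (1), take $LX=X\otimes W$, and let $RY$ be the smooth part of $\Hom_\C[W,Y]$. This $R$ is exact, because the vectors fixed by a compact open subgroup $K$ form the space $\Hom_K[W,Y]$. For (2), take $LX=X_U$, with $R$ the inflation from $H$ to $G$.

For (3), take $L$ to be restriction and $R=\Ind_H^G$. Recall that $(\ind_H^GW)^\vee\cong\Ind_H^G((\delta W)^\vee)$, where $\delta$ is a quotient of modulus characters, cf.\ \cite[2.25]{BZ1}. Hence $\Ext^i_G[V,(\ind_H^GW)^\vee]\cong\Ext^i_H[V,(\delta W)^\vee]$. Now apply (1) to both sides.

For (4), let $Q_\bullet\to V$ be a projective resolution. The action of $z$ on $Q_\bullet$ lifts the scalar $c$, so it induces multiplication by $c$ on the Ext groups. But it induces the identity on $\Hom_G[Q_\bullet,\C]$.
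\end{proof}

The exact value of $\delta$ will never matter.

\section{The mirabolic subgroup}

Let $n\geq1$. Write $G_n=\GL_n(F)$, embedded in the upper left corner of $G_{n+1}$. Let $\nu=|\det|$ and $\iota(g)={}^tg^{-1}$. For a representation $\pi$ of $G_n$, put $\pi^\iota=\pi\circ\iota$.

The group $G_n$ acts from the right on the space $F^n$ of row vectors. The mirabolic subgroup $P_n$ is the stabilizer of $\epsilon=(0,\dots,0,1)$, and $g\mapsto\epsilon g$ identifies $P_n\backslash G_n$ with $F^n-\{0\}$. We have $P_1=\{1\}$, and $P_{n+1}=G_n\ltimes U$, where $U$ is the group of column vectors of length $n$.

Fix a nontrivial character $\psi_0$ of $F$. The characters of $U$ are the $\psi_x(u)=\psi_0(xu)$ with $x\in F^n$. Put $\psi=\psi_\epsilon$. For a representation $\sigma$ of $P_{n+1}$, abbreviate $\sigma_{U,\psi}$ to $\sigma_\psi$. This is a representation of $P_nU$ on which $U$ acts by $\psi$.

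The next proposition is due to Bernstein and Zelevinsky, cf.\ \cite[\S3.2]{BZ2}.

\begin{prop}\label{bz}
For every representation $\sigma$ of $P_{n+1}$ there is an exact sequence
$$0\to\ind_{P_nU}^{P_{n+1}}(\sigma_\psi)\to\sigma\to\sigma_U\to0.$$
If $\sigma$ has finite length, then so do $\sigma_U$ over $G_n$ and $\sigma_\psi$ over $P_n$.
\end{prop}

\begin{proof}
For $v\in\sigma$ and $x\in F^n$, let $v(x)$ be the image of $v$ in $\sigma_{U,\psi_x}$, and let $\supp(v)=\{x: v(x)\neq0\}$. Thus $v(x)=0$ means that there is a finite expression
\begin{equation}\label{rel}
v=\sum_j\bigl(u_jv_j-\psi_x(u_j)v_j\bigr),\qquad u_j\in U,\ v_j\in\sigma.
\end{equation}
We make three observations.

(a) \emph{The set $\supp(v)$ is compact.} It is closed because \eqref{rel} remains true when $x$ is moved slightly. It is bounded because, if a lattice $L\subset U$ fixes $v$, then $v(x)=0$ unless $\psi_x$ is trivial on $L$.

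(b) \emph{If $v\neq0$, then $\supp(v)$ is nonempty.} Exhaust $U$ by lattices $L_1\subset L_2\subset\cdots$. Choose characters $\chi_k$ of $L_k$, each extending the previous one, such that the $\chi_k$-isotypic component of $v$ is nonzero. Together they define some $\psi_x$. An expression \eqref{rel} would make this component zero once $L_k$ contains all the $u_j$. So $v(x)\neq0$.

(c) \emph{For each compact open $C\subset F^n$ there is $v_C\in\sigma$ with $v_C(x)=1_C(x)v(x)$ for all $x$.} Take $v_C=\int_Uf(u)\,uv\,du$, where $f$ is the Schwartz function with $\int_Uf(u)\psi_x(u)\,du=1_C(x)$.

Define $T:\sigma\to\Ind_{P_nU}^{P_{n+1}}(\sigma_\psi)$ by $(Tv)(p)=(pv)(\epsilon)$. An element $g\in G_n$ induces an isomorphism $\sigma_{U,\psi_{\epsilon g}}\to\sigma_\psi$, which takes $v(\epsilon g)$ to $(Tv)(g)$. So the support of $Tv$ in $P_nU\backslash P_{n+1}=F^n-\{0\}$ is $\supp(v)-\{0\}$, and $Tv_C=1_C\cdot Tv$. The kernel of $\sigma\to\sigma_U$ consists of the $v$ with $v(0)=0$. By (a) and (b), $T$ embeds this kernel in the compact induction.

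Conversely, let $\Phi$ lie in the compact induction. For each $g\in G_n$, some $Tv$ agrees with $\Phi$ at $g$, and hence near $g$. So the support of $\Phi$ is a finite disjoint union of compact open sets $C_j\subset F^n-\{0\}$, over each of which $\Phi$ equals some $Tv_j$. Then $v=\sum_j(v_j)_{C_j}$ satisfies $v(0)=0$ and $Tv=\Phi$. This gives the exact sequence.

The last assertion follows, since $\ind$ is exact and takes nonzero representations to nonzero ones.
\end{proof}

Let $N_n\subset P_n$ be the group of upper triangular unipotent matrices. For a representation $\sigma$ of $P_n$ or $G_n$, put
$$w(\sigma)=\dim\sigma_{N_n,\theta},$$
where $\theta$ is a nondegenerate character of $N_n$. The choice of $\theta$ is immaterial, as all choices are conjugate under diagonal matrices in $P_n$. The function $w$ is additive in exact sequences. It is unchanged by twisting with a positive character, since such a character is trivial on $N_n$. Moreover, for representations $\sigma$ of $P_{n+1}$ and $\pi$ of $G_n$,
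\begin{equation}\label{w}
w(\sigma_\psi)=w(\sigma),\qquad w(\pi^\iota)=w(\pi).
\end{equation}
The first equality holds because $N_{n+1}=N_n\ltimes U$. The second holds because $\iota$, followed by conjugation by the antidiagonal permutation matrix, preserves $N_n$ and permutes its nondegenerate characters.

We shall use the following two facts without proof.

\begin{thm}\label{classical}
Let $\pi$ be an irreducible representation of $G_n$.
\begin{enumerate}
\item {\rm(\cite[Corollary 5.22]{BZ1})} The restriction of $\pi$ to $P_n$ has finite length.
\item {\rm(\cite{GK}; \cite[Theorem 7.3]{BZ1})} We have $\pi^\vee\cong\pi^\iota$.
\end{enumerate}
\end{thm}

Part (1) is another way of saying that the derivatives of $\pi$ have finite length. Part (2) is used only in the last line of the proof of Theorem \ref{main}.

By Proposition \ref{bz} and \eqref{w}, $w$ is finite on finite length representations of $P_n$, hence on those of $G_n$. For the latter, $w(\pi)$ is the dimension of $\Wh(\pi)=\Hom_{N_n}[\pi,\theta]$.

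\section{Branching from $\GL_{n+1}(F)$ to $\GL_n(F)$}

We can now prove Prasad's theorem.

\begin{thm}\label{main}
Let $\pi_1$ and $\pi_2$ be admissible representations of finite length of $\GL_{n+1}(F)$ and $\GL_n(F)$ respectively. Then the spaces $\Ext^i_{\GL_n(F)}[\pi_1,\pi_2]$ are finite dimensional, they vanish for large $i$, and
$$\EP_{\GL_n(F)}[\pi_1,\pi_2]=\dim\Wh(\pi_1)\cdot\dim\Wh(\pi_2).$$
\end{thm}

For $n=0$ this is linear algebra, so we keep $n\geq1$. The theorem will follow from two statements which are proved together.

\begin{prop}\label{induction}
For every $n\geq1$:
\begin{enumerate}
\item[$(A_n)$] $e_{P_n}(\sigma\otimes\tau)=w(\sigma)w(\tau)$ for all finite length representations $\sigma,\tau$ of $P_n$;
\item[$(B_n)$] $e_{G_n}(\sigma\otimes\tau)=0$ for all finite length representations $\sigma,\tau$ of $G_n$.
\end{enumerate}
\end{prop}

As $P_1$ is the trivial group, $(A_1)$ says only that $\dim(\sigma\otimes\tau)=\dim\sigma\cdot\dim\tau$. The proposition therefore follows from the next two lemmas.

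\begin{lemma}\label{fourier}
$(A_n)$ implies $(B_n)$.
\end{lemma}

\begin{proof}
By \eqref{add} we may take $\sigma$ and $\tau$ irreducible. Put $V=\sigma\otimes\tau$ and $m=w(\sigma)w(\tau)$. Let $G_n$ act on the Schwartz space $\Sc=\Sc(F^n)$ by $(g\phi)(x)=\phi(xg)$. The linear forms $\phi\mapsto\phi(0)$ and $\phi\mapsto\int\phi(x)\,dx$ give exact sequences
\begin{equation}\label{two}
0\to\Sc_0\to\Sc\to\C\to0,\qquad\quad 0\to\Sc_1\to\Sc\to\nu^{-1}\to0.
\end{equation}

We have $\Sc_0=\Sc(F^n-\{0\})=\ind_{P_n}^{G_n}(\C)$. By Proposition \ref{formal}(3), Theorem \ref{classical}(1) and $(A_n)$,
\begin{equation}\label{s0}
e_{G_n}(\Sc_0\otimes V)=e_{P_n}(\delta\sigma\otimes\tau)=m.
\end{equation}

The Fourier transform $\widehat\phi(y)=\int\phi(x)\psi_0(x\,{}^ty)\,dx$ satisfies
$$\widehat\phi(0)=\int\phi(x)\,dx,\qquad \widehat{g\phi}(y)=\nu(g)^{-1}\,\widehat\phi(y\,\iota(g)).$$
So it gives an isomorphism $\Sc_1\cong\nu^{-1}\Sc_0^\iota$, and hence $(\Sc_1\otimes V)^\iota\cong\Sc_0\otimes\nu\sigma^\iota\otimes\tau^\iota$. Composing with the automorphism $\iota$ does not change $\Ext^i_{G_n}[-,\C]$. Applying \eqref{s0} to the pair $\nu\sigma^\iota,\tau^\iota$, and using \eqref{w}, we get
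$$e_{G_n}(\Sc_1\otimes V)=m.$$

Now tensor both sequences in \eqref{two} with $V$. By \eqref{add}, if either of $e_{G_n}(V)$ and $e_{G_n}(\nu^{-1}V)$ is defined, then so is the other, and
$$e_{G_n}(V)=e_{G_n}(\Sc\otimes V)-m=e_{G_n}(\nu^{-1}V).$$
Choose a central $z\in G_n$ with $\nu(z)\neq1$. By Schur's lemma, $z$ acts on $V$ by a scalar $c$, and on $\nu^{-1}V$ by $\nu(z)^{-1}c$. These scalars are not both $1$. By Proposition \ref{formal}(4), one of $e_{G_n}(V)$ and $e_{G_n}(\nu^{-1}V)$ is therefore defined and equal to $0$. Hence $e_{G_n}(V)=0$.
\end{proof}

\begin{lemma}\label{step}
$(A_n)$ and $(B_n)$ together imply $(A_{n+1})$.
\end{lemma}

\begin{proof}
Let $\sigma,\tau$ be finite length representations of $P_{n+1}$, and tensor the exact sequence of Proposition \ref{bz} with $\tau$. For the quotient, Proposition \ref{formal}(2) and $(B_n)$ give
$$e_{P_{n+1}}(\sigma_U\otimes\tau)=e_{G_n}(\sigma_U\otimes\tau_U)=0.$$
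For the submodule, parts (3) and (2) of Proposition \ref{formal} give
$$e_{P_{n+1}}\bigl(\ind_{P_nU}^{P_{n+1}}(\sigma_\psi)\otimes\tau\bigr)=e_{P_nU}(\delta\sigma_\psi\otimes\tau)=e_{P_n}(\delta\sigma_\psi\otimes\tau_{U,\psi^{-1}}).$$
The element $-1\in G_n$ inverts $U$ and commutes with $P_n$, so $\tau_{U,\psi^{-1}}\cong\tau_\psi$ as representations of $P_n$. By $(A_n)$ and \eqref{w}, the last term is $w(\sigma)w(\tau)$. Now apply \eqref{add}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\sigma$ be the restriction of $\pi_1$ to $P_{n+1}$, and let $\tau=\pi_2^\vee$. Both have finite length, and $\tau^\vee\cong\pi_2$. By Proposition \ref{formal}(1),
$$\Ext^i_{G_n}[\pi_1,\pi_2]\cong\Ext^i_{G_n}[\sigma\otimes\tau,\C].$$
Since $P_{n+1}=UG_n$, the sequence of Proposition \ref{bz} restricts on $G_n$ to
$$0\to\ind_{P_n}^{G_n}(\sigma_\psi)\to\sigma\to\sigma_U\to0.$$
Tensor it with $\tau$. Then \eqref{add}, Proposition \ref{formal}(3) and Proposition \ref{induction} show that $\EP_{G_n}[\pi_1,\pi_2]$ is defined, and that
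$$\EP_{G_n}[\pi_1,\pi_2]=e_{P_n}(\delta\sigma_\psi\otimes\tau)+e_{G_n}(\sigma_U\otimes\tau)=w(\pi_1)\,w(\pi_2^\vee)+0.$$
Finally, $w(\pi_2^\vee)=w(\pi_2)$ by Theorem \ref{classical}(2), \eqref{w} and the additivity of $w$. \qed

\begin{remark}
The same induction gives the usual bound on the degree. The Ext groups in $(A_n)$ vanish for $i>n-1$, and those in $(B_n)$ and in Theorem \ref{main} vanish for $i>n$. Indeed, the only step that raises the degree is the connecting map $\Ext^{i}_{G_n}[\Sc_0\otimes V,\C]\to\Ext^{i+1}_{G_n}[V,\C]$ in Lemma \ref{fourier}.
\end{remark}

\end{document}
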